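\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The tree that doubles everywhere]{A cube-root correction for the height of the tree that doubles everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Bodini's random binary tree, each step replaces the subtree of a uniformly chosen node by two copies of itself attached to a new node. We prove that the height after $n$ steps is almost surely $b\log n-(\log n)^{1/3+o(1)}$, for an explicit constant $b=8.284\ldots$. In binary search trees and random recursive trees the correction is only of order $\log\log n$. We also show that the fill-up level is asymptotic to a random multiple of $(\log n)^{0.0866\ldots}$, find the height profile on the logarithmic scale, and obtain the exponent of the second-order term of the size in an averaged sense. The main difficulty is that two branches keep sharing randomness after they have separated.
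\end{abstract}

\section{Introduction}

\subsection{Model and motivation}

The classical models of growing random trees change locally, by one or two nodes at a time. This paper is about a model in which one step may copy an arbitrarily large part of the tree.

We view a binary tree $\tau$ as a finite set of words on $\{1,2\}$ that is closed under taking prefixes. We write $|\tau|$ for its number of nodes and $|u|$ for the height of the node $u$, which is its number of letters. To \emph{double $\tau$ at $u$} is to replace it by
\[
\{v\in\tau\colon u\text{ is not a prefix of }v\}\cup\{u\}\cup\{u1w,\,u2w\colon uw\in\tau\}.
\]
Let $\tau_0=\{\varnothing\}$, and obtain $\tau_{n+1}$ by doubling $\tau_n$ at a uniformly chosen node. Every node of $\tau_n$ has zero or two children.

This \emph{tree that doubles everywhere} was proposed by Bodini and is recorded by Bj\"ornberg and Mailler \cite{BM}. They study a simplified model in which only the root doubles, and analyse its size, degrees, profile and height. They note that, already in that model, doubling destroys the branching property on which the usual martingale methods rest. For $\tau_n$ itself they prove that $\EE|\tau_n|\geq\frac{n-1}2\log_2\frac{n-1}{e}$ and ask for the true rate of growth. We know of no other published result on $\tau_n$. Our aim is to describe its shape.

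\subsection{Main results}

The concave function $\varphi(\lambda)=\lambda-1-\lambda\log(\lambda/2)$ has two positive zeros,
\[
c_-=0.3733\ldots\qquad\text{and}\qquad c=c_+=4.3110\ldots .
\]
We set
\[
\theta_\pm=\log\frac{c_\pm}2=1-\frac1{c_\pm},\qquad b=\frac{(2\theta_+)^c}{\theta_+}=8.284\ldots .
\]
Our main result concerns the height $H_n=\max_{u\in\tau_n}|u|$.

\begin{theorem}[Height]\label{th:height}
There are constants $\kappa,C>0$ such that, almost surely, for all large $n$,
\[
\kappa(\log n)^{1/3}\leq b\log n-H_n\leq(\log n)^{1/3}(\log\log n)^C.
\]
\end{theorem}

For comparison, the height of the random binary search tree is asymptotic to $c\log n$ (Devroye \cite{Dev86}), with a correction $-\frac3{2\theta_+}\log\log n$ (Reed \cite{Reed}, Drmota \cite{Drmota}). That of the random recursive tree is $e\log n-\frac32\log\log n$ up to a tight error (Addario-Berry and Ford \cite{AF}). The exponent $1/3$ is known from a different setting. Fang and Zeitouni \cite{FZ} found it for the maximum of branching Brownian motion with decreasing variance; see also Maillard and Zeitouni \cite{MZ}. Here it arises from a growth rule that has no parameter and does not depend on time.

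Our second result is about the fill-up level $F_n$, the smallest height of a leaf of $\tau_n$.

\begin{theorem}[Fill-up level]\label{th:fill}
Almost surely, $F_n/(\log n)^{c_-/c}$ converges to a positive and finite random variable. Here $c_-/c=0.0866\ldots$.
\end{theorem}

In the binary search tree the fill-up level is asymptotic to $c_-\log n$ \cite{Dev87}. The same two constants therefore govern both trees, but their ratio now appears as an exponent.

Next, let $V_n(k)$ be the number of nodes of $\tau_n$ at height $k$, and put
\[
\psi(\theta)=(2-e^{-\theta})^c,\qquad I(a)=\min_{-\log2\leq\theta\leq\theta_+}\big(\psi(\theta)-a\theta\big).
\]

\begin{theorem}[Height profile]\label{th:profile}
Almost surely, for every $a\in(0,b)$ and every sequence of integers $k_n\sim a\log n$,
\[
V_n(k_n)=n^{I(a)+o(1)}.
\]
Moreover, for every $\eta>0$, the proportion of nodes $u\in\tau_n$ with $\big||u|-c\log n\big|>\eta\log n$ tends to $0$ almost surely.
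\end{theorem}

Thus a typical node of $\tau_n$ is as high as the highest node of a binary search tree. The profile of the latter is described in \cite{CKMR}.

Finally, the exponent $1/3$ also appears in the size. The root is chosen infinitely often, and the size then doubles, so an almost sure expansion has to involve some averaging.

\begin{theorem}[Size, to second order]\label{th:size}
There are constants $\kappa,C>0$ such that, almost surely, the series below converges and, for all large $n$,
\[
\frac{\kappa}{(\log n)^{2/3}}\leq\sum_{k\geq n}\Big(\frac1{|\tau_k|}-\frac1{c\,k\log k}\Big)\leq\frac{(\log\log n)^C}{(\log n)^{2/3}}.
\]
\end{theorem}

A deterministic sequence $c\,k\log k-k(\log k)^\beta$ with $\beta<1$ satisfies these bounds only if $\beta=1/3$. In this averaged sense, the size is $c\,n\log n-n(\log n)^{1/3+o(1)}$.

\medskip
We now outline the proofs. In continuous time, the nodes along a branch multiply like a Yule process of rate $1$, and each split creates a second branch. Forcing the rate to be $\lambda$ costs $\lambda\log\lambda-\lambda+1$ in log-probability per node and unit of time, while the new branches gain $\lambda\log 2$. The balance is $\varphi(\lambda)$, so the height should grow like $e^{ct}$. Particles that breed at a rate proportional to their position also move exponentially fast \cite{BH}, but there the offspring are independent. Here two branches that have separated still share every later doubling above the point of separation. Their common history is a staircase in space and time. We control all staircases at once by a discrepancy bound, a crude relative of those for upright matchings \cite{LS,RT}. To keep the loss near the cube root of the height, we make the upper half of a branch grow slightly too slowly and the lower half slightly too fast.

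Section~\ref{sec:cont} sets up the continuous-time process. Section~\ref{sec:lower} contains the lower bounds on its growth, which are the core of the paper. Theorem~\ref{th:height} is proved in Section~\ref{sec:height}, and the other three theorems in Section~\ref{sec:rest}. Throughout, $\kappa$ and $C$ are positive deterministic constants that may change from line to line. In almost sure statements, the constants implicit in $O(\cdot)$ may be random.

\section{The process in continuous time}\label{sec:cont}

\subsection{Embedding}

Give each node an independent clock of rate $1$, and double the tree at a node when its clock rings. Call the resulting process $(\mathcal T(t))_{t\geq0}$. We allow any finite rooted tree as initial state, and write $\PP_h$ for the law started from a path with $h$ nodes. If $t_n$ is the time of the $n$th ring, then under $\PP_1$ we may take $\tau_n=\mathcal T(t_n)$.

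A ring at $u$ replaces each leaf $uw$ by two \emph{copies} $u1w$ and $u2w$. Iterating, each leaf of $\mathcal T(t)$ is a copy of exactly one leaf of $\mathcal T(s)$, for $s\leq t$; a leaf counts as a copy of itself. When nodes carry labels, copied nodes keep their labels and the new node takes the label of the node that rang. The \emph{length} of a leaf $v$ is $\|v\|=|v|+1$, the number of nodes on its branch. Two properties follow from the construction.

\smallskip
\emph{Restriction.} The copies of a given set of leaves, together with the nodes above them, again form a doubling process. In particular, the copies of one leaf $v$ form a process with law $\PP_{\|v\|}$.

\smallskip
\emph{Grafting.} Suppose that the initial tree consists of an upper tree with a lower tree $\mathcal S_u$ hanging from each of its leaves $u$, and label the nodes as upper or lower. The upper nodes form a doubling process. Given their evolution, the lower tree hanging at time $t$ from any one copy of $u$ is distributed as $\mathcal T(t)$ started from $\mathcal S_u$. The collections of lower trees belonging to distinct leaves $u$ are conditionally independent. Indeed, the ring of an upper node duplicates lower trees without modifying them.

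\subsection{First moment estimates}

Let $H_+(t)$ and $H_-(t)$ be the largest and the smallest length of a leaf of $\mathcal T(t)$. Define
\[
Z(t,\theta)=\sum_{v\text{ leaf of }\mathcal T(t)}e^{\theta\|v\|},\qquad K(t,\theta)=\log Z(t,\theta),\qquad X(t)=\frac{K(t,\theta_+)}{\theta_+}.
\]
A ring multiplies the contribution of each affected leaf by $2e^\theta$. Hence $K(t,\theta)$ is non-decreasing in $t$ when $\theta\geq-\log2$, and the drift of $Z(t,\theta)$ is
\begin{equation}\label{eq:drift}
(2e^\theta-1)\sum_v\|v\|e^{\theta\|v\|}=(2e^\theta-1)\,\partial_\theta Z(t,\theta).
\end{equation}
Let $\Phi_t(\theta)$ solve $\partial_t\Phi=2e^\Phi-1$ with $\Phi_0=\theta$. Explicitly, $2-e^{-\Phi_t(\theta)}=e^t(2-e^{-\theta})$, as long as the right-hand side is less than $2$. For $\theta\in(-\log2,\theta_+)$, this solution increases and reaches $\theta_+$ at time
\begin{equation}\label{eq:s}
s(\theta)=\log\frac{2\theta_+}{2-e^{-\theta}}.\qquad\text{Note that }b\,\theta_+=e^{cs(0)}.
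\end{equation}

\begin{lemma}\label{lem:first}
Start from any finite tree.
\begin{enumerate}
\item[(a)] The process does not explode. For either sign and any $L>0$, with probability at least $1-e^{-L}$, for all $t\geq0$,
\begin{gather}
\theta_\pm H_\pm(t)\leq K(t,\theta_\pm)\leq K(0,\theta_\pm)+L+c_\pm\theta_\pm\int_0^tH_\pm(s)\,ds,\label{eq:int}\\
K(t,\theta_\pm)\leq\big(K(0,\theta_\pm)+L\big)e^{c_\pm t}.\label{eq:gron}
\end{gather}
\item[(b)] If $\Phi_t(\theta)$ is defined, then $\EE Z(t,\theta)\leq Z(0,\Phi_t(\theta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $2e^{\theta_\pm}-1=c_\pm\theta_\pm$, and $\theta_\pm\|v\|\leq\theta_\pm H_\pm(t)$ for every leaf $v$, with equality for some leaf. This gives the first inequality in \eqref{eq:int}. By \eqref{eq:drift}, it also shows that
\[
Z(t,\theta_\pm)\exp\Big(-c_\pm\theta_\pm\int_0^tH_\pm(s)\,ds\Big),
\]
stopped at any $t_n$, is a positive supermartingale. The maximal inequality gives \eqref{eq:int} up to the explosion time, and Gronwall's lemma gives \eqref{eq:gron}. Letting $L\to\infty$, we see that the height stays bounded on bounded time intervals. So does the size, which excludes explosion. For (b), \eqref{eq:drift} shows that $(Z(s,\Phi_{t-s}(\theta)))_{s\leq t}$ is a positive local martingale.
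\end{proof}

\section{Lower bounds on the growth}\label{sec:lower}

In this section we show that Lemma~\ref{lem:first} is nearly sharp, whatever the initial tree. Fix $\theta\in(-\log2,\theta_+)$ and $T\geq\max(1,s(\theta))$. Constants may depend on $\theta$ and $T$, but not on $t\in[0,T]$.

\begin{proposition}\label{prop:lower}
For all large $h$, every $t\leq T$ and every initial tree, each of the following holds with probability at least $1-h^{-5}$.
\begin{enumerate}
\item[(a)] If $H_+(0)\leq h$, then $H_+(t)\geq H_+(0)e^{ct}-h^{1/3}(\log h)^C$.
\item[(b)] If $H_-(0)\leq h$, then $H_-(t)\leq H_-(0)e^{c_-t}+h^{1/3}(\log h)^C$.
\item[(c)] If $H_+(0)\leq h$ and $t\leq s(\theta)$, then $K(t,\theta)\geq K(0,\Phi_t(\theta))-h^{1/4}(\log h)^C$.
\end{enumerate}
\end{proposition}

It matters that the exponent in (c) is less than $1/3$. This is what will let us pass to discrete time without losing the correction term.

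\subsection{Two spines}

We use the spine method (see e.g.\ \cite{HR}), adapted to the absence of a branching property. Work under $\PP_h$ and label the initial nodes $1,\ldots,h$ from the root down. Follow one copy of the initial leaf, choosing by a fair coin whenever a node of its branch rings. We call this branch the \emph{spine}. Each spine node splits at rate $1$ into two consecutive nodes with the same label. Let $N_i(s)$ be the number of spine nodes with label $i$, and $N=\sum_iN_i$. Given the tree process, the spine ends at a leaf $v$ with probability $2^{h-\|v\|}$.

Given a continuous function $\lambda\colon[0,t]\to[c_-,c]$, put
\[
Y_i(s)=\int_0^s\log\frac{\lambda(r)}2\,dN_i(r)-\int_0^s(\lambda(r)-1)N_i(r)\,dr,\qquad Y=\sum_{i=1}^hY_i.
\]
Let $\QQ$ be the law of the history of the spine when its nodes split at rate $\lambda(s)$. Its density with respect to the original law is $2^{N(t)-h}e^{Y(t)}$. Each leaf $v$ of $\mathcal T(t)$ determines one history, and hence a value $Y^v(t)$. For any non-negative function $g$ of the history we get
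\begin{equation}\label{eq:mto}
\EE_h\sum_ve^{Y^v(t)}g(v)=\QQ[g].
\end{equation}

A \emph{staircase} $D$ is a sequence of $k=k(D)\geq0$ rings of the spine, at times $s_1<\dots<s_k\leq t$, whose labels satisfy $i_1\geq\dots\geq i_k$. We associate with it the non-increasing sequence
\[
r_i=\min\big(\{t\}\cup\{s_j\colon i_j\leq i\}\big),\qquad1\leq i\leq h.
\]
For a large enough constant $C_0=C_0(T)$, define the following function of the history:
\[
U=\sum_D\exp\Big(\sum_{i=1}^hY_i(r_i)+C_0\,k(D)\max_iN_i(t)\Big).
\]

\begin{lemma}\label{lem:two}
Let $G$ be a set of histories on which $U\leq e^S$, and let $M=\sum_ve^{Y^v(t)}\mathbf 1_G(v)$. Then
\[
\PP_h\big(M\geq\QQ(G)/2\big)\geq\tfrac14\QQ(G)e^{-S}.
\]
\end{lemma}

\begin{proof}
We claim that the conditional expectation of $\sum_ve^{Y^v(t)}$, given the history of the spine, is at most $U$. This implies $\EE M^2\leq\QQ[\mathbf 1_GU]\leq\QQ(G)e^S$. Since $\EE M=\QQ(G)$, the Paley--Zygmund inequality then concludes the proof.

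Choose a second spine with independent coins, and mark its quantities with a prime. We must bound the conditional expectation of $2^{N'(t)-h}e^{Y'(t)}$. The nodes shared by the two spines form an initial segment of both. When a shared node rings and the coins agree, this segment gains one node. When they disagree, it is cut just below the position of the ring. So the shared rings at which the coins disagree form a staircase $D$, which determines the shared segment at all times.

Write $2^{N'(t)-h}e^{Y'(t)}$ as the contribution of the shared nodes times that of the other nodes of the second spine. Given the first spine and $D$, these other nodes ring at rate $1$, and their contribution is a likelihood ratio, of mean one. Each shared ring contributes a factor $\lambda$, and each outcome of its coin has probability $1/2$. The conditional expectation is therefore the sum of $e^{Y_D}$ over the possible $D$, where $Y_D$ is defined like $Y(t)$ but counts only shared nodes and their rings.

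If the label $i$ does not occur in $D$, then all nodes with label $i$ are shared before time $r_i$, and none is shared afterwards. They contribute exactly $Y_i(r_i)$ to $Y_D$. Each of the at most $k(D)$ other labels contributes at most $Y_i(r_i)+C_0N_i(t)$. The claim follows.
\end{proof}

\subsection{A bound on all staircases}

We estimate $U$ under an auxiliary law $\QQ'$, for which each spine node with label $i$ splits at a predictable rate $\lambda_i(s)\in[0,5]$. The function $\lambda$, and thus $Y$ and $U$, are unchanged. Introduce the $\QQ'$-martingales
\[
m_i(s)=N_i(s)-1-\int_0^s\lambda_iN_i\,dr,\qquad\tilde m_i(s)=\int_0^s\log\frac\lambda2\,dm_i.
\]
Then
\begin{equation}\label{eq:d}
Y_i(s)=\tilde m_i(s)+\int_0^sd_iN_i\,dr,\qquad\text{where }d_i=\lambda_i\log\frac\lambda2-\lambda+1.
\end{equation}
Put $\Lambda=(\log h)^2$. Let $R$ be the event that $\max_iN_i(t)\leq\Lambda$ and that, for $\mu\in\{m,\tilde m\}$, all intervals $J\subset\{1,\ldots,h\}$ and all $0\leq s\leq s'\leq t$,
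\begin{equation}\label{eq:rect}
\Big|\sum_{i\in J}\big(\mu_i(s')-\mu_i(s)\big)\Big|\leq\Lambda\Big(\sqrt{|J|(s'-s)}+1\Big).
\end{equation}

\begin{lemma}\label{lem:stair}
For large $h$, we have $\QQ'(R)\geq1/2$, and the following holds on $R$. Suppose that, for some $p\in\{1,\ldots,h\}$ and $\rho\in(0,1]$, we have $d_i\leq-\rho$ for $i\leq p$ and $d_i\geq\rho$ for $i>p$, throughout $[0,t]$. Then
\[
\log U\leq\frac{\Lambda^{14}}\rho+\mathbf 1_{p<h}\sup_{s\leq t}Y(s).
\]
\end{lemma}

\begin{proof}
Each $N_i(t)$ is dominated by a geometric variable of mean $e^{5T}$, so $\max_iN_i(t)\leq C\log h$ with probability $1-o(1)$. Stop the process when this bound first fails. The martingale in \eqref{eq:rect} then has bounded jumps and predictable quadratic variation at most $C|J|(s'-s)\log h$. Bernstein's inequality \cite[Lemma 2.1]{vdG} states that a martingale started at $0$, with jumps at most $C$ in size and predictable quadratic variation at most $w$, ever reaches $y$ with probability at most $\exp(-y^2/(2w+2Cy))$. Apply it to each $J$ and to each time interval with endpoints in a grid of mesh $1/h$. A union bound gives $\QQ'(R)=1-o(1)$. Times outside the grid are covered because the inequality is maximal, and rounding changes $|J|(s'-s)$ by at most $2$.

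Now assume $R$, and fix a staircase with $k$ rings. Let $r_*=r_p$ if $p<h$, and $r_*=0$ if $p=h$. Thus $r_i\geq r_*$ for $i\leq p$ and $r_i\leq r_*$ for $i>p$. Put $a=\sum_i|r_i-r_*|$. We show that
\begin{equation}\label{eq:chain}
k\leq\Lambda^3(\sqrt a+1),\qquad\Big|\sum_i\big(\tilde m_i(r_i)-\tilde m_i(r_*)\big)\Big|\leq\Lambda^5(\sqrt a+1).
\end{equation}
We treat the labels $i\leq p$. The others are handled in the same way, reading labels from $h$ backwards and time from $r_*$ backwards. Set $u_i=r_i-r_*$ for $i\leq p$, and $u_i=0$ for $i>p$. This sequence is non-increasing and has sum at most $a$, so $u_i\leq a/i$.

\emph{The number of rings.} Represent a ring by the point (label, time). By \eqref{eq:rect} for $m$, a rectangle $J\times[s,s']$ of area at most $2$ contains at most $C\Lambda$ rings. If the label $i$ occurs in the staircase, then $(i,r_i)$ is a ring. Let $g=\lfloor\sqrt a\rfloor+1$ and consider the labels in $[y,2y)$, where $y$ is a power of $2$. If $y\leq g$, there are at most $g$ of them. Otherwise, cut $[y,2y)\times[r_*,r_*+a/y]$ into a $g\times g$ array of rectangles of area at most $2$. The monotone sequence $(i,r_i)$ meets at most $2g$ of them, so at most $C\Lambda g$ of these labels occur. There are $O(\log h)$ values of $y$, and each label has at most $\Lambda$ rings. This proves the first bound in \eqref{eq:chain}.

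\emph{The martingale term.} For $\ell\geq0$ and $j\geq1$, let $J_{\ell,j}=((j-1)2^\ell,j2^\ell]$ and $\delta_{\ell,j}=u_{j2^\ell}-u_{(j+1)2^\ell}$. Rounding $i$ up to multiples of $2,4,8,\ldots$ gives the telescoping identity
\[
\sum_{i\leq p}\big(\tilde m_i(r_i)-\tilde m_i(r_*)\big)=\sum_{\ell\leq\log_2h}\ \sum_{j\text{ odd}}\ \sum_{i\in J_{\ell,j}}\big(\tilde m_i(r_*+u_{j2^\ell})-\tilde m_i(r_*+u_{(j+1)2^\ell})\big),
\]
in which only the terms with $\delta_{\ell,j}>0$ are kept. For each $\ell$ there are at most $k+1$ such $j$. Moreover $\sum_jj2^\ell\delta_{\ell,j}=2^\ell\sum_ju_{j2^\ell}\leq a$, so the Cauchy--Schwarz inequality gives
\[
\sum_j\sqrt{2^\ell\delta_{\ell,j}}\leq\sqrt{a(1+\log h)}.
\]
By \eqref{eq:rect}, each $\ell$ contributes at most $\Lambda(\sqrt{a(1+\log h)}+k+1)$ in absolute value. This completes the proof of \eqref{eq:chain}.

Since $N_i\geq1$, the assumption on the $d_i$ and \eqref{eq:d} now give
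\[
\sum_iY_i(r_i)+C_0k\Lambda+k\log(2h\Lambda)\leq Y(r_*)+\Lambda^7(\sqrt a+1)-\rho a\leq Y(r_*)+\frac{\Lambda^{14}}{2\rho}.
\]
There are at most $(h\Lambda)^k$ staircases with $k$ rings. Summing over them proves the lemma.
\end{proof}

\subsection{Fast growth with small probability}

\begin{lemma}\label{lem:small}
The following hold for all large $h$.
\begin{enumerate}
\item[(a)] Let $\gamma\in\{c_-,c_+\}$, $t\leq T$ and $S=h^{1/3}(\log h)^C$. With $\PP_h$-probability at least $e^{-S}$, some leaf $v$ of $\mathcal T(t)$ satisfies $\big|\|v\|-he^{\gamma t}\big|\leq S$.
\item[(b)] Let $t\leq s(\theta)$ and $S=h^{1/4}(\log h)^C$. Then $\PP_h\big(K(t,\theta)\geq h\Phi_t(\theta)-S\big)\geq e^{-S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|\lambda_i(s)-\lambda(s)|\leq\eta(s)$ for a deterministic function $\eta$. The relative entropy of $\QQ'$ with respect to $\QQ$ is then
\[
\mathcal E=\QQ'\Big[\int_0^t\sum_iN_i\Big(\lambda_i\log\frac{\lambda_i}\lambda-\lambda_i+\lambda\Big)ds\Big]\leq Ch\int_0^t\eta(s)^2\,ds.
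\]
The entropy inequality $\mathcal E\geq\QQ'(G)\log(1/\QQ(G))-\log2$ shows that
\begin{equation}\label{eq:ent}
\QQ(G)\geq\tfrac14e^{-2\mathcal E}\qquad\text{whenever }G\supset R.
\end{equation}

We begin with (b). Take $\lambda(s)=2\exp\Phi_{t-s}(\theta)\in(1,c]$. Integration by parts gives $Y(t)=\theta N(t)-h\Phi_t(\theta)$, so the variable $M$ of Lemma~\ref{lem:two} is at most $Z(t,\theta)e^{-h\Phi_t(\theta)}$. Let $\sigma=h^{-1/4}$ and $\lambda_i=\min(\lambda,c-\sigma)$ for all $i$. By concavity, $\varphi(\lambda)\geq\kappa(c-\lambda)$ on $[1,c]$. Hence
\[
d_i=-\varphi(\lambda)-(\lambda-\lambda_i)\log(\lambda/2)\leq-\kappa\sigma.
\]
Lemma~\ref{lem:stair} with $p=h$ gives $\log U\leq C\Lambda^{14}h^{1/4}$ on $R$. As $d\lambda/ds=-\lambda(\lambda-1)$, we have $\lambda_i\neq\lambda$ only for a time $O(\sigma)$. So $\mathcal E\leq Ch\sigma^3=Ch^{1/4}$. Lemma~\ref{lem:two} with $G=R$, together with \eqref{eq:ent}, proves (b).

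For (a), take $\lambda\equiv\gamma=c_\pm$ and $\sigma=h^{-1/3}$, and let $\varsigma=\pm1$ be the sign of $\theta_\pm$. Put
\[
p=\lfloor h/2\rfloor,\qquad N^{\rm up}=\sum_{i\leq p}N_i,\qquad N^{\rm low}=\sum_{i>p}N_i,\qquad\Delta(s)=N(s)-he^{\gamma s}.
\]
Define the rates by the following formulas, evaluated just before the current time:
\[
\lambda_i=\gamma-(2\varsigma+\sgn\Delta)\frac{\sigma h}{N^{\rm up}}\quad(i\leq p),\qquad
\lambda_i=\gamma+(2\varsigma-\sgn\Delta)\frac{\sigma h}{N^{\rm low}}\quad(i>p).
\]
The terms in $\varsigma$ penalise staircases, and the terms in $\sgn\Delta$ hold the total length on its target. We have $|\lambda_i-\gamma|\leq7\sigma$, so $\mathcal E\leq Ch^{1/3}$. Also $d_i=\theta_\pm(\lambda_i-\gamma)$. On $R$, the assumption of Lemma~\ref{lem:stair} therefore holds with $\rho=|\theta_\pm|\sigma/\Lambda$. Finally,
\[
d\Delta=(\gamma\Delta-2\sigma h\sgn\Delta)\,ds+\sum_idm_i,\qquad Y(s)=\theta_\pm\Big(\Delta(s)-\gamma\int_0^s\Delta\,dr\Big).
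\]

We claim that on $R$ we have $|\Delta|<L:=2\Lambda^2/\sigma$ throughout $[0,t]$. Otherwise, let $s'$ be the first time at which this fails, and suppose that $\Delta(s')\geq L$; the other case is similar. Let $s=\sup\{r\leq s'\colon\Delta(r)\leq0\}$, so that $\Delta(s)\leq1$. On $(s,s')$ the drift of $\Delta$ is at most $\gamma L-2\sigma h\leq-\sigma h$. By \eqref{eq:rect},
\[
\Delta(s')\leq1+\Lambda\big(\sqrt{h(s'-s)}+1\big)-\sigma h(s'-s)\leq1+\Lambda+\frac{\Lambda^2}{4\sigma}<L,
\]
a contradiction. Hence on $R$ we have $\sup Y\leq CL$ and $\log U\leq C\Lambda^{15}h^{1/3}$. Apply Lemma~\ref{lem:two} with $G=R$, and \eqref{eq:ent}. If $M>0$, then some leaf has its history in $R$, and its length is within $L$ of $he^{\gamma t}$.
\end{proof}

\subsection{From small to high probability}

For branching random walks, one improves such a bound by first letting the population grow and then using independent subtrees, as in \cite{McD}. In our model only the lower part of a branch can be given independent copies. We therefore use the idea recursively, halving the branch each time.

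\begin{lemma}\label{lem:boost}
Let $f$ be a Lipschitz function on $[0,T']$, with $\vartheta=f(0)$. Let $S_x=x^\alpha(\log x)^{C_1}$, where $\alpha\in(0,1)$ and $C_1\geq0$. Suppose that, for all large $x$ and all $t\leq T'$,
\[
\PP_x\big(K(t,\vartheta)\geq xf(t)-S_x\big)\geq e^{-S_x}.
\]
Then, for all large $h$, all $x\leq h$ and all $t\leq T'$,
\[
\PP_x\big(K(t,\vartheta)\geq xf(t)-CS_h\log h\big)\geq1-h^{-6}.
\]
\end{lemma}

\begin{proof}
Write $S=S_h$. We find constants $A$ and $B$ such that, for all $j\geq0$, $x\leq\min(h,(3/2)^jAS)$ and $t\leq T'$,
\begin{equation}\label{eq:ind}
\PP_x\big(K(t,\vartheta)<xf(t)-(j+1)BS\big)\leq\eps_j:=(2^{j+2}-3)e^{-S}.
\end{equation}
Taking $j$ of order $\log h$ then proves the lemma.

By Lemma~\ref{lem:first}(a), with probability at least $1-e^{-S}$, at every time $r$ all lengths lie in $[x,(x+2S)e^{cr}]$. If $x\geq16S$ and $r\leq\delta:=16S/x$, this interval is contained in $[x,x+C_2S]$, for an absolute constant $C_2\geq2$. Let $A=12C_2$. For $B$ large enough, these bounds give \eqref{eq:ind} when $x\leq AS$, and also when $x>AS$ and $t\leq\delta$.

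We proceed by induction on $j$, and may assume that $j\geq1$, $x>AS$ and $t>\delta$. Call the first $x'=\lceil x/2\rceil$ nodes upper and the others lower. The leaves $u$ of the upper tree at time $\delta$ satisfy $\sum_u2^{x'-\|u\|}=1$. By the Cauchy--Schwarz inequality, their number is at least $1/\sum_u4^{x'-\|u\|}$. Since $\Phi_\delta(-\log4)\leq-\log4-\delta/2$, Lemma~\ref{lem:first}(b) gives
\[
\EE\sum_u4^{x'-\|u\|}\leq e^{-x'\delta/2}\leq e^{-4S}.
\]
So, with probability at least $1-2e^{-S}$, at time $\delta$ there are $q\geq e^{3S}$ upper leaves $u_1,\ldots,u_q$, and all lengths are at most $x+C_2S$. Condition on such a state, and keep only one branch through each $u_i$. This branch has $x_i'$ upper and $x_i''$ lower nodes. Both numbers lie in $[x/3,2x/3]$, and $x\leq x'_i+x_i''\leq x+C_2S$.

Run the process for the remaining time $r=t-\delta$. Call $i$ \emph{good} if the copies $u$ of $u_i$ in the upper tree satisfy
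\[
\sum_ue^{\vartheta\|u\|}\geq\exp\big(x_i'f(r)-jBS\big).
\]
By restriction and the induction hypothesis, each $i$ is good with probability at least $1-\eps_{j-1}$. By Markov's inequality, at least half of them are good with probability at least $1-2\eps_{j-1}$.

Now condition on the evolution of the upper nodes. Call a copy $u$ of $u_i$ \emph{fertile} if the lower tree hanging from it, taken on its own, has $K(r,\vartheta)\geq x_i''f(r)-S$. By grafting and the hypothesis, this has probability at least $e^{-S}$. Thus the share of $\sum_ue^{\vartheta\|u\|}$ carried by the fertile copies of $u_i$ has mean at least $e^{-S}$. As it lies in $[0,1]$, it is at least $e^{-S}/2$ with probability at least $e^{-S}/2$. These events are conditionally independent for distinct $i$. One of them occurs for a good $i$, except with probability at most $\exp(-e^{2S}/4)\leq e^{-S}$. In that case
\[
K(t,\vartheta)\geq(x_i'+x_i'')f(r)-jBS-2S-\log2\geq xf(t)-(j+1)BS,
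\]
provided that $B$ is large enough in terms of $f$ and $C_2$. The total probability of failure is at most $2\eps_{j-1}+3e^{-S}=\eps_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For (a) and (b), by restriction to a longest or a shortest branch, we may work under $\PP_x$ with $x\leq h$. By Lemma~\ref{lem:small}(a), Lemma~\ref{lem:boost} applies to $f(t)=2\theta_\pm e^{c_\pm t}$ with $\alpha=1/3$. Combine it with \eqref{eq:gron} for $L=6\log h$. With probability at least $1-2h^{-6}$,
\[
\theta_\pm H_\pm(t)\geq K(t,2\theta_\pm)-K(t,\theta_\pm)\geq\theta_\pm xe^{c_\pm t}-h^{1/3}(\log h)^C.
\]
Dividing by $\theta_\pm$ gives (a) and (b).

For (c), apply Lemma~\ref{lem:boost} to $f(t)=\Phi_t(\theta)$ with $\alpha=1/4$, using Lemma~\ref{lem:small}(b). For each initial leaf $v$, with probability at least $1-h^{-6}$, the copies of $v$ contribute at least $\exp(\|v\|\Phi_t(\theta)-h^{1/4}(\log h)^C)$ to $Z(t,\theta)$. By Markov's inequality, with probability at least $1-2h^{-6}$, the leaves for which this holds carry at least half of $Z(0,\Phi_t(\theta))$.
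\end{proof}

\section{The height: proof of Theorem \ref{th:height}}\label{sec:height}

\subsection{The slowdown}

We first show that a loss of the order of a cube root cannot be avoided. This is a barrier argument in the spirit of \cite{FZ}.

\begin{proposition}\label{prop:slow}
Fix $t>0$. There is $\kappa>0$ such that, for every initial tree with $x=X(0)$ large enough,
\[
\PP\big(X(t)>xe^{ct}-\kappa x^{1/3}\big)\leq\exp(-\kappa x^{1/3}).
\]
\end{proposition}

\begin{proof}
Let $L=\eta x^{1/3}$ with $\eta\in(0,1)$, and let $B(s)=(x+L/\theta_+)e^{cs}$. Let $Z^*$ be the contribution to $Z(t,\theta_+)$ of the leaves whose length has stayed at most $B(s)$ at all times $s\leq t$. By Lemma~\ref{lem:first}(a), $Z^*=Z(t,\theta_+)$ with probability at least $1-e^{-L}$.

Apply \eqref{eq:mto} with $\lambda\equiv c$ to the copies of each initial leaf, writing $\QQ_h$ for the law $\QQ$ when that leaf has length $h$. Here $\theta_+N(t)=\theta_+h+Y(t)+(c-1)\int_0^tN$, and $(c-1)\int_0^tB=\theta_+(B(t)-B(0))$. With $y=B-N$, we obtain
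\begin{equation}\label{eq:bar}
\EE Z^*\leq e^{\theta_+B(t)}\sup_h\QQ_h\Big[e^{-(c-1)\int_0^ty}\,;\ y\geq0\text{ on }[0,t]\Big].
\end{equation}

Consider $\lfloor t/\delta\rfloor$ consecutive time windows of length $\delta=x^{-1/3}$. Suppose that $N=q$ at the start of a window. The integral of $N$ over the window is then a sum of $q$ independent copies of the integral over $[0,\delta]$ of a Yule process of rate $c$. That integral has variance of order $\delta^3$ and third absolute central moment $O(\delta^4)$. If $q\geq x/2$, the variance of the sum is bounded below, and the error in the Berry--Esseen theorem is $O((q\delta)^{-1/2})=o(1)$. If $q<x/2$, the integral of $y$ over the window has bounded variance and mean at least $x\delta/3\to\infty$. In both cases, the integral of $y$ has absolute value at least $1$ with probability bounded away from $0$.

By the Markov property, the supremum in \eqref{eq:bar} is at most $\exp(-\kappa_1x^{1/3})$, where $\kappa_1>0$ does not depend on $\eta$. Markov's inequality gives
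\[
\PP\big(X(t)>xe^{ct}-L\big)\leq e^{-L}+\exp\big(\theta_+L+Le^{ct}-\kappa_1x^{1/3}\big),
\]
and it remains to take $\eta$ small.
\end{proof}

\subsection{Almost sure asymptotics in continuous time}

From now on we work under $\PP_1$. We write $\eps(t)=e^{ct/3}t^C$ and $s_0=s(0)$.

\begin{proposition}\label{prop:as}
There is a random variable $W\in(0,\infty)$ such that, almost surely, for all large $t$:
\begin{enumerate}
\item[(a)] $0\leq X(t)-H_+(t)=O(\eps(t))$ and $\kappa X(t)^{1/3}\leq X(t)-We^{ct}=O(\eps(t))$;
\item[(b)] $X(t+s_0)\leq e^{cs_0}X(t)-\kappa X(t)^{1/3}$.
\end{enumerate}
Moreover, for each $\theta\in(-\log2,\theta_+)$, almost surely,
\begin{equation}\label{eq:K}
K(t+s(\theta),\theta)=\theta_+X(t)+O(e^{ct/4}t^C).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:first}(a), there is an almost surely finite $A$ such that, for all $t$,
\begin{equation}\label{eq:A}
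H_+(t)\leq X(t)\leq A+c\int_0^tH_+(s)\,ds,\qquad X(t)\leq Ae^{ct}.
\end{equation}
Let $h_k=\lceil ke^{ck}\rceil$, and let $\Gamma_k$ be the grid of mesh $1/h_k$ in $[k,k+1]$. For all large $k$ we have $H_+(k+1)\leq h_k$. We use the Markov property and the Borel--Cantelli lemma in the following form. Events of probability at most $h_k^{-5}$, indexed by $k$ and by one or two points of $\Gamma_k$, occur only finitely often.

\emph{Step 1: proof of \eqref{eq:K}.} Fix $\theta\in(-\log2,\theta_+]$. By Lemma~\ref{lem:first}(b) and Markov's inequality, for all large $k$ and all $s\in\Gamma_k$,
\begin{equation}\label{eq:grid}
K(s+1/h_k,\theta)\leq K(s,\Phi_{1/h_k}(\theta))+5\log h_k\leq K(s,\theta)+O(k).
\end{equation}
The second inequality holds because $\Phi_{1/h_k}(\theta)-\theta=O(1/h_k)$ and $H_+(s)\leq h_k$. For $\theta<\theta_+$, Lemma~\ref{lem:first}(b) and Proposition~\ref{prop:lower}(c) likewise give \eqref{eq:K} at grid times $t$. It extends to all $t$, since $K(\cdot,\theta)$ is non-decreasing and $X$ varies by $O(k)$ between neighbouring grid points.

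\emph{Step 2: the limit $W$.} By Proposition~\ref{prop:lower}(a), for all large $k$,
\[
H_+(t)\geq H_+(s)e^{c(t-s)}-O(\eps(k)),\qquad k\leq s\leq t\leq k+1.
\]
This is obtained first for $s,t\in\Gamma_k$. It extends to all $s$ and $t$ by monotonicity, with an additional error $O(1)$. Summing the errors over unit intervals, we get, for all large $s$ and all $t\geq s$,
\begin{equation}\label{eq:mono}
e^{-ct}H_+(t)\geq e^{-cs}H_+(s)-O\big(e^{-cs}\eps(s)\big).
\end{equation}
So the bounded function $e^{-ct}H_+(t)$ has a limit $W$, and $H_+(s)\leq We^{cs}+O(\eps(s))$. Inserting \eqref{eq:mono} into \eqref{eq:A} gives
\[
X(t)\leq H_+(t)\,c\int_0^te^{-c(t-s)}\,ds+O(\eps(t))\leq H_+(t)+O(\eps(t)).
\]
This proves the upper bounds in (a), and shows that $e^{-ct}X(t)\to W$.

\emph{Step 3: $W$ is positive.} Start from any tree with $H_+(0)=h$ large, and apply Proposition~\ref{prop:lower}(a) on successive unit intervals. With probability at least $1-\sum_{j\geq0}(2^jh)^{-5}$, for all $j\geq0$,
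\[
H_+(j+1)\geq e^cH_+(j)\big(1-H_+(j)^{-1/2}\big)\quad\text{and}\quad H_+(j)\geq2^jh.
\]
On this event, $\inf_je^{-cj}H_+(j)>0$. Under $\PP_1$ we have $H_+(t)\to\infty$, because the root rings at rate $1$. Hence $W>0$ almost surely.

\emph{Step 4: the slowdown.} As $X(t)\sim We^{ct}$, Proposition~\ref{prop:slow} gives (b) at all large grid times. By monotonicity and \eqref{eq:grid}, it holds at all large times with a smaller $\kappa$. In particular, $e^{-c(t+js_0)}X(t+js_0)$ decreases to $W$ as $j\to\infty$. Therefore
\[
We^{c(t+s_0)}\leq X(t+s_0)\leq e^{cs_0}X(t)-\kappa X(t)^{1/3},
\]
which is the remaining bound in (a).
\end{proof}

\subsection{Back to discrete time}

\begin{lemma}\label{lem:time}
Almost surely, $\log n=K(t_n,0)+O(t_n)$.
\end{lemma}

\begin{proof}
Each ring adds at least one leaf, so $n\leq Z(t_n,0)$. Conversely, let $s\in\Gamma_k$. Given $\mathcal T(s)$, the number of rings in $(s,s+1/h_k]$ dominates a Poisson variable of mean $Z(s,0)/h_k$. By Proposition~\ref{prop:as}, this mean is eventually at least $h_k$. By the Borel--Cantelli lemma, all late grid intervals thus contain at least $Z(s,0)/(2h_k)$ rings. Apply this to the last grid interval that ends before $t_n$. By \eqref{eq:grid}, its starting point satisfies $K(s,0)\geq K(t_n,0)-O(t_n)$, and the lemma follows.
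\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:height}]
By Lemma~\ref{lem:time}, \eqref{eq:K} and \eqref{eq:s},
\begin{equation}\label{eq:logn}
b\log n=e^{cs_0}X(t_n-s_0)+O(e^{ct_n/4}t_n^C).
\end{equation}
In particular,
\begin{equation}\label{eq:tn}
We^{ct_n}\sim b\log n,\qquad X(t_n-s_0)\sim\frac{\log n}{\theta_+},\qquad t_n\sim\frac{\log\log n}c,
\end{equation}
so the error in \eqref{eq:logn} is $o((\log n)^{1/3})$. Recall that $H_n=H_+(t_n)-1$. By Proposition~\ref{prop:as}(b),
\[
H_n\leq X(t_n)\leq e^{cs_0}X(t_n-s_0)-\kappa X(t_n-s_0)^{1/3}\leq b\log n-\kappa'(\log n)^{1/3}
\]
for all large $n$, with a deterministic $\kappa'>0$. By Proposition~\ref{prop:as}(a), both $H_n$ and $b\log n$ equal $We^{ct_n}+O(\eps(t_n))$. Finally, $\eps(t_n)=O((\log n)^{1/3}(\log\log n)^C)$, and the random constant is absorbed by increasing $C$.
\end{proof}

\section{The fill-up level, the profile and the size}\label{sec:rest}

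\subsection{The fill-up level: proof of Theorem \ref{th:fill}}

Since the root rings at rate $1$, we have $H_-(t)\to\infty$. As $\sum_v2^{-\|v\|}\leq1$ and $2e^{\theta_-}=c_-<1$, we also have $K(s,\theta_-)\leq H_-(s)\log c_-<0$. Apply Lemma~\ref{lem:first}(a) from time $s$, with $L=-K(s,\theta_-)/2$. With conditional probability at least $1-c_-^{H_-(s)/2}$,
\[
H_-(s+t)\geq\frac{K(s,\theta_-)}{2\theta_-}\,e^{c_-t}\qquad\text{for all }t\geq0.
\]
Letting $s\to\infty$ shows that $\liminf_te^{-c_-t}H_-(t)>0$ almost surely.

Fix an integer $q\geq1$, and apply Proposition~\ref{prop:lower}(b) at the times $j/q$ with $h=H_-(j/q)$. By the conditional Borel--Cantelli lemma, for all large $j$,
\[
H_-\big((j+1)/q\big)\leq e^{c_-/q}H_-(j/q)\big(1+H_-(j/q)^{-1/2}\big).
\]
The terms $H_-(j/q)^{-1/2}$ are summable. Hence $e^{-c_-j/q}H_-(j/q)$ converges to a limit $W_-\in(0,\infty)$. Integer times show that this limit does not depend on $q$. Since $H_-$ is non-decreasing, letting $q\to\infty$ gives $H_-(t)\sim W_-e^{c_-t}$. By \eqref{eq:tn},
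\[
F_n=H_-(t_n)-1\sim W_-\Big(\frac{b\log n}W\Big)^{c_-/c}.\tag*{\qedsymbol}
\]

\subsection{The height profile: proof of Theorem \ref{th:profile}}

By \eqref{eq:K}, \eqref{eq:tn} and \eqref{eq:s}, almost surely,
\begin{equation}\label{eq:psi}
\frac{K(t_n,\theta)}{\log n}\to b\,\theta_+e^{-cs(\theta)}=\psi(\theta)
\end{equation}
for all rational $\theta\in(-\log2,\theta_+)$. By monotonicity in $\theta$, this holds on the whole interval. There $\psi$ is strictly convex, and $\psi'$ increases from $0$ to $b$. Also $\psi(0)=1$ and $\psi'(0)=c$.

Let $L_n(j)$ be the number of leaves of $\tau_n$ at height $j$. Since every node has zero or two children, for $\theta>-\log2$ we have
\begin{equation}\label{eq:kraft}
V_n(k)=\sum_{j\geq k}2^{k-j}L_n(j)\leq e^{-\theta(k+1)}Z(t_n,\theta).
\end{equation}
Choosing $\theta$ with $\psi'(\theta)=a$ gives $V_n(k_n)\leq n^{I(a)+o(1)}$.

For the lower bound, take $a'\in(a,b)$, $0<\eta<a'-a$, and $\theta$ with $\psi'(\theta)=a'$. Apply \eqref{eq:psi} at points slightly to the left and to the right of $\theta$. Chernoff's bound then shows that the leaves with height outside $[(a'-\eta)\log n,(a'+\eta)\log n]$ contribute only $o(Z(t_n,\theta))$ to $Z(t_n,\theta)$. So at least $n^{I(a')-|\theta|\eta-o(1)}$ leaves have their height in this interval. By the identity in \eqref{eq:kraft},
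\[
V_n(k_n)\geq n^{I(a')-|\theta|\eta-(a'-a+\eta)\log2-o(1)}.
\]
Now let $\eta\to0$ and $a'\downarrow a$, and use the continuity of $I$.

Finally, sum \eqref{eq:kraft} over $k>(c+\eta)\log n$ with a small $\theta>0$, and over $k<(c-\eta)\log n$ with a small $\theta<0$. Both sums are $o(n)$, whereas $|\tau_n|\geq n$. \qed

\subsection{The size: proof of Theorem \ref{th:size}}

Put $E_n=\log n-(W/b)e^{ct_n}$. By \eqref{eq:logn}, \eqref{eq:tn} and Proposition~\ref{prop:as}(a), almost surely, for all large $n$,
\[
\kappa(\log n)^{1/3}\leq E_n\leq(\log n)^{1/3}(\log\log n)^C.
\]
By the definition of $E_n$,
\[
c\,t_n=\log\log n+\log\frac bW+\log\Big(1-\frac{E_n}{\log n}\Big).
\]
On the other hand, $t_n=\sum_{k<n}\zeta_k/|\tau_k|$, where the $\zeta_k$ are independent standard exponential variables, independent of $(\tau_k)_{k\geq0}$. As $|\tau_k|>k$, the series $\sum_kk^{1/4}(\zeta_k-1)/|\tau_k|$ converges almost surely. By Abel summation, $t_n-\sum_{k<n}1/|\tau_k|$ converges, with remainder $o(n^{-1/4})$. Likewise $\log\log n-\sum_{2\leq k<n}1/(k\log k)$ converges, with remainder $O(1/n)$. Therefore the series in the theorem converges, and
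\[
\sum_{k\geq n}\Big(\frac1{|\tau_k|}-\frac1{c\,k\log k}\Big)=-\frac1c\log\Big(1-\frac{E_n}{\log n}\Big)+o(n^{-1/4}).
\]
The bounds on $E_n$ conclude the proof. \qed

\begin{remark}
We have not determined the exact order of $b\log n-H_n$. Proposition~\ref{prop:slow} takes no account of staircases, and the logarithmic factors in \cite{LS,RT} suggest that a power of $\log\log n$ may really be present. Two other questions remain open. Is the height of a uniformly chosen node asymptotically Gaussian? Does the second-order term in Theorem~\ref{th:size} hold in probability, without averaging?
\end{remark}

\end{document}
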